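\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Exact Platonic Gravitating Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the full $SU(2)$ Einstein-Skyrme equations have static, globally regular, asymptotically flat solutions whose spatial symmetry is discrete. At weak gravitational coupling we obtain tetrahedral and cubic solutions of every baryon number $B$, and icosahedral solutions of every $B\not\equiv2\pmod 4$. For each such symmetry and baryon number, the number of solutions grows without bound as the coupling tends to zero. The solutions are clusters of unit Skyrmions and anti-Skyrmions in which pion forces balance gravity.
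\end{abstract}

\section{Introduction}

The Einstein-Skyrme model is one of the basic examples of a field theory with gravitating solitons and hairy black holes \cite{review}. Its spherically symmetric solutions are well studied \cite{spherical}. Axially symmetric solutions have been found numerically \cite{axial}, including Skyrmion--anti-Skyrmion chains that exist only in the presence of gravity \cite{Shnir}.

In flat space, numerical Skyrmions with baryon number $B\ge3$ typically have the shape of polyhedra \cite{flat}. Ioannidou, Kleihaus and Kunz \cite{IKK} coupled the tetrahedral $B=3$ and the cubic $B=4$ Skyrmion to gravity. They restricted the Skyrme field to one free function and the metric to at most two, and solved the resulting variational equations numerically. These configurations do not satisfy all the field equations, and the construction of exact platonic solutions was left open. We know of no later construction, numerical or analytical, of a static asymptotically flat solution of the full system without a continuous spatial symmetry.

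In this paper we prove that such solutions exist. For small coupling we obtain tetrahedral and cubic solutions for every $B\in\mathbb Z$, and icosahedral solutions for every $B\not\equiv2\pmod4$ (Theorem \ref{main}). We also obtain, for each of the five platonic solids, a solution with one Skyrmion at each vertex, and we determine its size (Theorem \ref{five}). The constituents move apart as gravity is switched off. The solutions are therefore different from the compact ones approximated in \cite{IKK}.

Several of our tools are taken from earlier work. Andersson, Beig and Schmidt \cite{ABS} constructed static elastic bodies by solving projected equations in harmonic gauge and then using the Bianchi identity. We combine this scheme with a variational Lyapunov-Schmidt reduction and a minimax argument, as is done for concentrating solutions of nonlinear Schr\"odinger equations \cite{LS}. Forces are computed from surface integrals, in the manner of \cite{EIH}. The dipole interaction that emerges is due to Skyrme; see \cite{dipole}.

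In units of the two Skyrme constants $\kappa$ and $e$, the action is
\begin{equation}
S=\int\left[\frac{R}{4\alpha}+\frac14{\rm Tr}(K_\mu K^\mu)+\frac1{32}{\rm Tr}\big([K_\mu,K_\nu][K^\mu,K^\nu]\big)\right]\sqrt{-g}\,d^4x ,
\label{action}
\end{equation}
with $K_\mu=\pr_\mu U\,U^{-1}$ and $\alpha=4\pi G\kappa^2$, as in \cite{IKK}. We write $U=\phi_0+i\vec\phi\cdot\vec\tau$, so that $\phi=(\phi_0,\vec\phi)$ takes values in $S^3$. The baryon number is the degree of $\phi$ on a compactified spatial slice.

Our building block is the flat space $B=1$ hedgehog
\[
H(x)=\big(\cos F(r),\ \sin F(r)\,x/r\big),\qquad r=|x|,
\]
whose profile solves
\begin{equation}
\big((r^2+2\sin^2F)F'\big)'=\sin 2F\,\Big(1+F'^2+\frac{\sin^2F}{r^2}\Big),\qquad F(0)=\pi,\quad F(\infty)=0.
\label{ode}
\end{equation}
McLeod and Troy \cite{MT} proved that (\ref{ode}) has a smooth solution with $F'<0$ on $[0,\infty)$ and with $F\sim\mu r^{-2}$, $F'\sim-2\mu r^{-3}$ at infinity, for a constant $\mu>0$. These facts are also collected in \cite{CDSS,Jeong}. By (\ref{ode}), the Taylor series of $F-\pi$ is odd, so that $H$ is smooth, and the asymptotics may be differentiated any number of times. We denote the mass of $H$ by $M_1$.

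\section{Metric Ansatz}

We use the general static metric
\begin{equation}
ds^2=-e^{2u}dt^2+e^{-2u}\gamma_{ij}dx^idx^j,\qquad \gamma_{ij}=\delta_{ij}+h_{ij},
\label{metric}
\end{equation}
on $\R\times\R^3$. Indices, covariant derivatives and curvature refer to $\gamma$, and $\Delta$ is the flat Laplacian. Put
\[
D_{ij}=\pr_i\phi\cdot\pr_j\phi,\qquad \sigma_1=D^i{}_i,\qquad \sigma_2=\tfrac12(\sigma_1^2-D^{ij}D_{ij}).
\]
Up to a boundary term, minus the action per unit time is
\begin{equation}
E=\int\Big[-\frac{R(\gamma)}{4\alpha}+\frac{|\nabla u|^2}{2\alpha}+\frac12\sigma_1+\frac12e^{2u}\sigma_2\Big]\sqrt\gamma\,d^3x .
\label{energy}
\end{equation}
Here $R\sqrt\gamma$ is understood to be replaced by the usual expression quadratic in $\pr\gamma$, from which it differs by a divergence. The mixed time-space Einstein equations hold identically. The remaining field equations of (\ref{action}) are
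\begin{align}
\cS&:=-\Pi_\phi\nabla_i\Big[\big(\gamma^{ij}+e^{2u}(\sigma_1\gamma^{ij}-D^{ij})\big)\pr_j\phi\Big]=0,\label{sk}\\
\nabla^2u&=\alpha e^{2u}\sigma_2,\label{lapse}\\
G_{ij}(\gamma)&=2\alpha T_{ij}.\label{ein}
\end{align}
Here $\Pi_\phi$ is the projection onto $T_\phi S^3$, and
\begin{align*}
T_{ij}&=t_{ij}+\alpha^{-1}\big(\pr_iu\,\pr_ju-\tfrac12|\nabla u|^2\gamma_{ij}\big),\\
t_{ij}&=D_{ij}-\tfrac12\sigma_1\gamma_{ij}+e^{2u}\big(\sigma_1D_{ij}-D_{ik}D^k{}_j-\tfrac12\sigma_2\gamma_{ij}\big).
\end{align*}
Whenever (\ref{lapse}) holds, diffeomorphism invariance gives $\nabla^jT_{ij}=-\cS\cdot\pr_i\phi$. For the flat hedgehog $\pr_jt_{ij}=0$, so that $t_{ij}=\pr_k(x_it_{jk})$. Integrating, and then taking the trace, we get
\begin{equation}
\int t_{ij}[H]\,d^3x=0,\qquad \int\sigma_2[H]\,d^3x=M_1 .
\label{laue}
\end{equation}

To obtain an elliptic system, let $W^k=\gamma^{ij}\Gamma^k_{ij}$ and replace (\ref{ein}) by
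\begin{equation}
G_{ij}-\cW_{ij}=2\alpha T_{ij},\qquad \cW_{ij}=\nabla_{(i}W_{j)}-\tfrac12\gamma_{ij}\nabla_kW^k .
\label{red}
\end{equation}
After reversing the trace, this reads
\begin{equation}
-\tfrac12\gamma^{kl}\pr_k\pr_lh_{ij}+O(|\pr h|^2)=2\pr_iu\,\pr_ju+2\alpha(t_{ij}-\gamma_{ij}\tr t).
\label{red2}
\end{equation}
The Bianchi identity, applied to (\ref{red}) together with (\ref{lapse}), yields
\begin{equation}
2\nabla^j\cW_{ij}=\nabla^2W_i+R_{ij}W^j=4\alpha\,\cS\cdot\pr_i\phi .
\label{bianchi}
\end{equation}
We shall use (\ref{bianchi}) to recover all the Einstein equations.

\section{Exact Solutions}

\subsection{Parameters and Boundary Conditions}

We look for fields that are smooth on $\R^3$ and satisfy
\begin{equation}
\phi\to(1,\vec0),\qquad u,\ h_{ij}=O(|x|^{-1})\qquad(|x|\to\infty),
\label{bc}
\end{equation}
with the corresponding decay of two derivatives of $u$ and $h$. By (\ref{lapse}), their Komar mass is $M=\int e^{2u}\sigma_2\sqrt\gamma\,d^3x$.

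Let $\Gamma\subset SO(3)$ be the tetrahedral, cubic or icosahedral rotation group $T$, $O$ or $I$. A solution is $\Gamma$-symmetric if $u$, $\gamma$ and $\phi_0$ are invariant under $\Gamma$, and $\vec\phi(gx)=g\vec\phi(x)$ for $g\in\Gamma$. To each group we assign two orbits $P_+$ and $P_-$ of unit vectors, with $N_+$ and $N_-$ elements. They are the vertex sets listed in Table 1.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma$ & $P_+$ $(N_+)$ & $P_-$ $(N_-)$ & $k_0$\\
\hline
$T$ & tetrahedron (4) & octahedron (6) & $0,1$\\
$O$ & cube (8) & octahedron (6) & $0,\pm1$\\
$I$ & dodecahedron (20) & icosahedron (12) & $0,\pm1$\\
\hline
\end{tabular}
\caption{Directions of the Skyrmions ($P_+$) and anti-Skyrmions ($P_-$), and the admitted baryon numbers $k_0$ at the centre.}
\end{table}

\begin{theorem}\label{main}
Choose $\Gamma$ and $k_0$ from Table 1, and integers $k_+,k_-\ge1$. There is $\alpha_0>0$ such that for every $0<\alpha<\alpha_0$ the equations (\ref{sk})--(\ref{ein}) have a smooth $\Gamma$-symmetric solution satisfying (\ref{bc}), with
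\[
B=k_+N_+-k_-N_-+k_0,\qquad M=(k_+N_++k_-N_-+|k_0|)M_1+O(\alpha).
\]
The isometry group of the spatial metric $e^{-2u}\gamma$ is finite, and contains $\Gamma$ with index at most two.
\end{theorem}

The greatest common divisor of $N_+$ and $N_-$ is $2$ for $T$ and $O$, and $4$ for $I$. Hence every integer $B$ occurs for $T$ and $O$, and every $B\not\equiv2\pmod4$ occurs for $I$. For example, $(k_+,k_-,k_0)=(2,1,1)$ gives a tetrahedral solution with $B=3$, and $(2,2,0)$ gives a cubic solution with $B=4$. Each of these values of $B$ arises from infinitely many triples with different limiting masses. The number of non-isometric solutions with given $\Gamma$ and $B$ therefore tends to infinity as $\alpha\to0$.

\begin{theorem}\label{five}
Let $n_1,\dots,n_N$ be the unit vertex vectors of any platonic solid, and put
\[
\Sigma_1=\sum_{i<j}|n_i-n_j|^{-1},\qquad \Sigma_2=\sum_{i<j}|n_i-n_j|,\qquad t_*=\frac{4\Sigma_1}{12\Sigma_1-\Sigma_2}.
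\]
For all small $\alpha>0$ there is a solution with $B=N$ and $M=NM_1+O(\alpha)$, and with the regularity, decay and symmetry properties of Theorem \ref{main} for the rotation group of the solid. Up to $O(\alpha)$, its Skyrme field is a superposition of hedgehogs centred at the points $R_\alpha n_i$ and isorotated about $n_i$ through an angle $\theta_\alpha$, where
\[
\sqrt\alpha\,R_\alpha\to\frac{4\pi\mu}{M_1}\sqrt{6t_*},\qquad \sin^2\frac{\theta_\alpha}2\to t_*\qquad(\alpha\to0).
\]
\end{theorem}

For the tetrahedron, $t_*=3/7$. The proofs have three parts. We determine the zero modes of $H$, reduce the field equations to a problem for point particles, and solve that problem.

\subsection{Zero Modes of the Hedgehog}

We need to know the zero modes of $H$ in every angular momentum sector. The spherically symmetric sector was treated in \cite{CDSS}. We know of no published proof for the other sectors, so we give one. It compares the higher sectors with that of the translations, as is customary for vortices \cite{Mir}. In this subsection
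\[
s=\sin F,\qquad c=\cos F,\qquad p=F'<0,\qquad q=s/r>0,\qquad \Lambda=1+p^2+q^2 .
\]

\begin{lemma}\label{profile}
For $r>0$ we have $\xi_1:=q-cp>0$, $\xi_2:=cq-p>0$ and $|cp|\le2q$.
\end{lemma}

\begin{proof}
Equation (\ref{ode}) can be written as
\begin{equation}
(1+2q^2)\,rp'=-2p+2qc(1+q^2-p^2)=2pq\,\xi_1+2(1+q^2)\xi_2 .
\label{pprime}
\end{equation}
Moreover $\xi_2-c\xi_1=-s^2p>0$, and
\[
r\xi_1'=-\xi_1-\frac pq(\xi_2-c\xi_1)-c\,rp',\qquad r\xi_2'=\xi_2-2c\xi_1-rp' .
\]
Near the origin $F=\pi-F_1r+F_3r^3+O(r^5)$, with $F_1>0$ and $F_3=F_1^3(2+F_1^2)/(15+30F_1^2)$. Hence $\xi_1\sim(2F_3+F_1^3/3)r^2$ and $\xi_2\sim(2F_1^3/3-2F_3)r^2$ are positive for small $r$. They cannot vanish simultaneously. If one of them had a first zero in the region $c<0$, the formulas above would make its derivative positive there, which is impossible. For $c\ge0$ both are obviously positive.

For $c<0$ the last inequality follows from $\xi_1>0$. For $c\ge0$ consider $2F+rp$, which tends to zero at infinity. Wherever it is negative we have $-p>2q$, and (\ref{pprime}) gives $(2F+rp)'=3p+rp'\le p+2q<0$. It could then not return to zero. Thus $r|p|\le2F$, and $cF\le s$ gives $c|p|\le2q$.
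\end{proof}

\begin{lemma}\label{kernel}
Let $v$ be a smooth solution of the flat Skyrme equation linearized at $H$, with $|v|+r|\pr v|=O(r^{-3/4})$. Then $v$ is a combination of the three translations and the three isorotations of $H$.
\end{lemma}

\begin{proof}
Write $v=v_1\,\pr H/\pr F+(0,v_\perp)$, with $v_\perp$ tangent to the spheres of constant $r$. In polar frames $dH={\rm diag}(p,q,q)$, and the covariant derivative $X$ of $v$ has the blocks
\[
X_{11}=\pr_rv_1,\quad X_{1\perp}=\pr_rv_\perp,\quad X_{\perp1}=\frac{\hat\nabla v_1-cv_\perp}r,\quad \hat X=\frac{\hat\nabla v_\perp+cv_1{\bf 1}}r ,
\]
where $\hat\nabla$ is the derivative on the unit sphere. In a parallel frame, the differential of $\exp_H(tv)$ is $dH+tX-\frac12t^2\,dH(|v|^2-vv^T)+O(t^3)$. The energy density is $\frac12(|d\phi|^2+|{\rm cof}\,d\phi|^2)$. The second variation is therefore
\begin{align*}
Q=\int\Big\{&(1+2q^2)X_{11}^2+4pqX_{11}\tr\hat X+(1+q^2)(|X_{1\perp}|^2+|X_{\perp1}|^2)-2pqX_{1\perp}\cdot X_{\perp1}\\
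&+(1+p^2)|\hat X|^2+q^2(\tr\hat X)^2+2q^2\det\hat X-2q^2\Lambda v_1^2-\Lambda_1|v_\perp|^2\Big\}d^3x ,
\end{align*}
with $\Lambda_1=p^2(1+2q^2)+q^2\Lambda$.

By rotation and parity invariance we may treat each normalized spherical harmonic $Y$, with eigenvalue $L=\ell(\ell+1)$, and each parity separately. Every such component of $v$ lies in $\dot H^1(\R^3)$ and has $Q=0$. By Hardy's inequality, $Q$ is continuous on $\dot H^1$. Lower bounds may thus be proved for radial amplitudes with compact support in $(0,\infty)$, and extended by density and Fatou's lemma. By Green's identity, two smooth zero modes in the same sector have vanishing Wronskian. Hence smooth zero modes span at most half of the solution space of the radial equations.

\medskip\noindent\emph{Magnetic modes.} For $v_1=0$ and $v_\perp=b(r)\,(x/r)\times\hat\nabla Y$, we find
\[
Q=L\Big[Q^{\rm m}(b)+(L-2)\int(1+p^2)b^2dr\Big],
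\]
where $Q^{\rm m}$ is a Sturm-Liouville form independent of $L$. The isorotations give the positive solution $b=s$ for $L=2$, so $Q^{\rm m}\ge0$. They are therefore the only magnetic zero modes.

\medskip\noindent\emph{Electric modes.} For $v_1=a(r)Y$ and $v_\perp=b(r)\hat\nabla Y$, the form $Q$ becomes
\begin{align*}
Q_L(a,b)=\int\Big\{&(r^2+2s^2)a'^2+4psa'(2ca-Lb)+\tfrac12(1+p^2+3q^2)(2ca-Lb)^2\\
&+L\big[(r^2+s^2)b'^2-2psb'(a-cb)+(1+q^2)(a-cb)^2\big]\\
&+\tfrac12L(L-2)(1+p^2-q^2)b^2-2s^2\Lambda a^2-Lr^2\Lambda_1b^2\Big\}dr .
\end{align*}
After integrating the term $ab'$ by parts, we have
\[
Q_L=Q_0(a)+L\mathcal A(a)+2L\,\mathcal C(a,b)+L\mathcal B(b)+L^2\mathcal D(b).
\]
Here $\mathcal B$ is independent of $L$ and, with $m=(2+4q^2)c-sp'$,
\[
\mathcal A=\int(1+q^2)a^2dr,\qquad \mathcal C=-\int(psa'+ma)b\,dr,\qquad \mathcal D=\int\Lambda b^2dr .
\]

For $\ell=0$, let $\mathcal L_0$ be the operator of $Q_0$, and let $a_0=-rp>0$. Differentiating (\ref{ode}) along dilations and using (\ref{pprime}) gives
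\[
\mathcal L_0a_0=4sc-2(r^2p)'=\frac{4s(q\xi_2-p\xi_1)}{1+2q^2}>0 .
\]
Hence $Q_0(a)\ge\int(\mathcal L_0a_0/a_0)\,a^2dr$, and there is no zero mode.

For $\ell=1$ we know two smooth solutions. The translations give $(a,b)=(p,q)$, and the rotations of $S^3$ that move the vacuum give $(1,c)$. These span all smooth solutions, and only the first decays. The matrix $\Xi$ with these two columns has determinant $-\xi_1\ne0$. Since the Wronskian vanishes, Jacobi's identity applies, and
\begin{equation}
Q_2(\Xi\eta)=\int(\Xi\eta')^T\,{\rm diag}(r^2+2s^2,\,2r^2+2s^2)\,(\Xi\eta')\,dr\ge0 .
\label{q2}
\end{equation}

For $\ell\ge2$, that is $L\ge6$, we use the algebraic identity
\begin{equation}
Q_L(a,b)=\frac L2\,Q_2\Big(\frac{2a}L,b\Big)+\Big(1-\frac2L\Big)\big[(L-6)\mathcal A(a)+\mathcal R(a,Lb)\big],
\label{split}
\end{equation}
where $\mathcal R(a,b)=Q_0(a)+8\mathcal A(a)+2\mathcal C(a,b)+\mathcal D(b)$. Subtracting $2(psc\,a^2)'$ from the integrand gives
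\[
Q_0+8\mathcal A=\int\big[(r^2+2s^2)a'^2+4psc\,aa'+(2cm+6+6q^2)a^2\big]dr .
\]
With $\tilde b=b-2ca$ we then obtain
\[
\mathcal R=\int\Big\{(1+2q^2)\Big(ra'-\frac{pq\,\tilde b}{1+2q^2}\Big)^2+(1+q^2)\big[(1+\varpi)\tilde b^2+2\nu a\tilde b+(6+2c\nu)a^2\big]\Big\}dr ,
\]
where, by (\ref{pprime}),
\[
\varpi=\frac{p^2}{1+2q^2},\qquad \nu=\frac{2c\Lambda-m}{1+q^2}=2c\varpi+\zeta,\qquad \zeta=-\frac{2(pq+cq^4)}{(1+q^2)(1+2q^2)} .
\]
The denominator of $\zeta$ exceeds both $4q^2$ and $2q^4$. Since $|cp|\le2q$, it follows that $-2<c\zeta<1$. Also $|\zeta|\le\sqrt\varpi+1$, so $\zeta^2\le2+2\varpi$. The determinant of the quadratic form in square brackets is thus
\[
(1+\varpi)(6+2c\nu)-\nu^2=6+6\varpi+4c^2\varpi-2c\zeta\varpi+2c\zeta-\zeta^2>2\varpi\ge0 .
\]
This form is therefore positive definite at every $r$. By (\ref{q2}) and (\ref{split}), there is no zero mode with $\ell\ge2$.
\end{proof}

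\subsection{Reduction to Point Particles}

A configuration $z=(y_i,A_i)_{i=1}^n$ consists of distinct points $y_i\in\R^3$ and orientations $A_i\in O(3)$. Let $d_{ij}=|y_i-y_j|$ and $e_{ij}=(y_i-y_j)/d_{ij}$, and define
\begin{equation}
V=V_{\rm d}-V_{\rm g},\qquad V_{\rm d}=\sum_{i<j}\frac{3A_ie_{ij}\cdot A_je_{ij}-\tr A_i^TA_j}{d_{ij}^3},\qquad V_{\rm g}=\sum_{i<j}\frac1{d_{ij}} .
\label{V}
\end{equation}
We set
\[
\eps=\frac{M_1\sqrt\alpha}{4\pi\mu},\qquad x_i=y_i/\eps .
\]
Let $H_i$ be the hedgehog centred at $x_i$, with its vector part multiplied by $A_i$. With $o=(1,\vec0)$, let $\phi_z$ be the radial projection of $o+\sum_i(H_i-o)$ onto $S^3$. For small $\eps$ it is well defined and has degree $\sum_i\det A_i$.

Put $\rho_i=1+|x-x_i|$ and $\rho=\min_i\rho_i$. We use the weighted norms
\[
\|f\|_{l,\delta}=\sup_x\ \rho(x)^\delta\,\big\|f(x+\rho(x)\,\cdot)\big\|_{C^{l,1/2}(B_{1/2})},
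\]
and fix $\beta=3/4$. Vector fields along maps into $S^3=SU(2)$ are written in a left-invariant orthonormal frame.

\begin{proposition}\label{reduction}
Let $z$ range over a small fixed neighbourhood of a compact set of configurations. For small $\eps$ there are smooth fields $\phi=\phi_z\exp v$, $u$, $h$ satisfying (\ref{bc}), and a $C^1$ function $E_\eps(z)$, such that:
\begin{enumerate}
\item[(i)] $\|(v,u,h)\|_{3,\beta}=O(\eps^2)$;
\item[(ii)] if $dE_\eps(z)=0$, the fields solve (\ref{sk})--(\ref{ein});
\item[(iii)] $(4\pi\mu^2\eps^3)^{-1}dE_\eps\to dV$ uniformly as $\eps\to0$.
\end{enumerate}
The construction is invariant under relabelling, and covariant under $(y_i,A_i)\mapsto(gy_i,gA_ig^{-1})$ for $g\in SO(3)$.
\end{proposition}

\begin{proof}
All constants below are independent of $z$ and $\eps$. Let $J_{i1},\dots,J_{i6}$ be the derivatives of $H_i$ with respect to $x_i$ and along the isorotations $A_i\mapsto e^{\Omega}A_i$. A dot denotes a derivative with respect to any one of these $6n$ parameters. Multiply the $J_{ik}$ by a fixed radial cutoff function centred at $x_i$. In the span of the products choose $Z_{ik}$ with $\int Z_{ik}\cdot J_{il}\,d^3x=\delta_{kl}$. We first solve (\ref{lapse}) and (\ref{red2}) together with
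\begin{equation}
\cS=\sum_{i,k}\lambda_{ik}Z_{ik},\qquad \int Z_{ik}\cdot v\,d^3x=0,
\label{proj}
\end{equation}
for $w=(v,u,h)$ and $\lambda\in\R^{6n}$.

\medskip\noindent\emph{Step 1: the linear problem.}
The weight $\rho^{-\delta}$ is comparable with $\sum_i\rho_i^{-\delta}$, and the Newton potential of $\rho_i^{-2-\beta}$ is $O(\rho_i^{-\beta})$. By the Schauder estimates, $\Delta$ is invertible, with
\begin{equation}
\|f\|_{l+2,\beta}\le C\|\Delta f\|_{l,\beta+2}.
\label{lap}
\end{equation}

Let $\mathcal L_z$ be the linearization of $\cS$ in $v$ at $w=0$. It is strongly elliptic, since $2\times2$ minors are affine along rank-one directions. Outside the balls $|x-x_i|\le R$, it differs from $-\Delta$ by an operator of norm $O(R^{-2})$. We claim that, for $v$ orthogonal to all $Z_{ik}$,
\begin{equation}
\|v\|_{3,\beta}+|\lambda|\le C\,\big\|\mathcal L_zv-\textstyle\sum\lambda_{ik}Z_{ik}\big\|_{1,\beta+2}.
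\label{inv}
\end{equation}

Otherwise there is a sequence with $\eps\to0$ along which the left side is $1$ and the norm on the right tends to zero. Near each centre, a subsequence converges to a field $v_\infty$ with the decay required in Lemma \ref{kernel}. This field solves the linearized hedgehog equation with source $\sum_k\lambda_{ik}Z_{ik}$. Pairing with $J_{il}=O(r^{-2})$ shows that the limit of $\lambda$ vanishes. Lemma \ref{kernel} and orthogonality then give $v_\infty=0$. By interior estimates, $v\to0$ in $C^{3,1/2}$ on each ball $|x-x_i|\le R$. Now (\ref{lap}) gives $\|v\|_{3,\beta}\le o(1)+CR^{-2}$, a contradiction for large $R$.

The segment from $-\Delta$ to $\mathcal L_z$ consists of elliptic operators asymptotic to $-\Delta$, so $\mathcal L_z$ is Fredholm of index zero. By (\ref{inv}), the linearization of (\ref{proj}) in $(v,\lambda)$ is therefore invertible. Its inverse is uniformly bounded, since nonzero values of $\int Z_{ik}\cdot v$ can be removed by subtracting a combination of the $Z_{ik}$ from $v$.

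\medskip\noindent\emph{Step 2: the nonlinear problem.}
Write the system as $\mathcal F(z,w,\lambda)=0$, with the norms of (\ref{inv}). Every term of (\ref{sk}), (\ref{lapse}) and (\ref{red2}) contains at least two derivatives. Hence $\mathcal F$ is smooth on a ball of fixed radius, and its first and second derivatives in $w$, $\lambda$, $x_i$ and $A_i$ are uniformly bounded. Up to $O(\eps^2)$, its linearization at $(w,\lambda)=0$ is triangular. The diagonal entries are the operator of Step 1, $\Delta$ and $-\frac12\Delta$. The linearization thus has a uniformly bounded inverse.

Each $H_i$ solves the flat Skyrme equation. So $\cS[\phi_z]$ is bounded by products of terms from different centres, that is, by $C\rho^{-2}\sum_{i\ne j}\rho_i^{-2}\rho_j^{-2}\le C\eps^2\rho^{-4}$. The sources for $u$ and $h$ are $O(\eps^2\rho^{-6})$. The same bounds hold for the scaled spatial derivatives and for the parameter derivatives. The contraction mapping principle gives a unique small solution. By the implicit function theorem it is $C^1$ in $z$, and differentiating $\mathcal F=0$ yields
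\begin{equation}
\|w\|_{3,\beta}+\|\dot w\|_{3,\beta}+|\lambda|\le C\eps^2 .
\label{est}
\end{equation}
This proves (i). Elliptic regularity gives smoothness, and uniqueness gives covariance. The operator acting on $W$ in (\ref{bianchi}) differs from $\Delta$ by $O(\eps^2)$. By (\ref{lap}),
\begin{equation}
\|W\|_{2,\beta}\le C\alpha|\lambda| .
\label{W}
\end{equation}
In particular, if $\lambda=0$ then $W=0$, and all of (\ref{sk})--(\ref{ein}) hold.

\medskip\noindent\emph{Step 3: the fields away from the centres.}
By (\ref{est}),
\[
\Delta u=\alpha\sum_i\sigma_2[H_i]+O(\eps^4\rho^{-7/2}),\qquad
\Delta h=-4\alpha\sum_i(t-\delta\tr t)[H_i]+O(\eps^4\rho^{-7/2}).
\]
The remainders have Newton potentials of size $O(\eps^4/\rho)$. The main sources decay at least like $\rho_i^{-6}$, and their integrals are given by (\ref{laue}). Where $\eps\rho$ is bounded below, we conclude that
\begin{equation}
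u=-\frac{\alpha M_1}{4\pi}\sum_i\frac1{|x-x_i|}+O(\eps^3/\rho),\qquad h=O(\eps^3/\rho),
\label{far}
\end{equation}
with the corresponding bounds for two derivatives. This proves (\ref{bc}). In the variable $y=\eps x$, on compact sets that avoid the $y_i$, we obtain the $C^1$ limits
\[
\frac{u}{\eps^2\sqrt\alpha}\to f_0=-\mu\sum_j\frac1{|y-y_j|},\qquad
\frac{\vec\phi}{\eps^2}\to\vec f=\mu\sum_j\frac{A_j(y-y_j)}{|y-y_j|^3}.
\]

Fix $i$. For $a=0,\dots,3$, split $f_a=f_a^{\rm s}+f_a^{\rm r}$ into the term $j=i$ and the rest. Then $\Delta f_0^{\rm s}=4\pi\mu\,\delta_{y_i}$ and $\Delta\vec f^{\,\rm s}=4\pi\mu A_i\nabla\delta_{y_i}$. Comparison with (\ref{V}) shows that
\begin{equation}
4\pi\mu^2V=\sum_{a=0}^3\langle\Delta f_a^{\rm s},f_a^{\rm r}\rangle+\text{terms independent of }(y_i,A_i).
\label{pair}
\end{equation}

\medskip\noindent\emph{Step 4: forces and torques.}
Integrals in this step are over the ball $|x-x_i|\le d/\eps$ or its boundary, where $d>0$ is small and fixed. The linearization of $G_{kl}$ about the flat metric has zero flat divergence, and hence zero flux. By (\ref{far}), the rest of $G_{kl}$ is $O(\eps^{10})$ on the boundary. So $\oint G_{kl}\,dS_l=O(\eps^8)$.

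By (\ref{est}) and (\ref{W}), the flat and the covariant divergence of $\cW$ differ by $O(\alpha\eps^2|\lambda|\rho^{-7/2})$. On the support of the $Z_{il}$ we have $\pr_k\phi=-J_{ik}+O(\eps^2)$ for $k=1,2,3$. Thus (\ref{bianchi}) gives $\oint\cW_{kl}\,dS_l=-2\alpha\lambda_{ik}+O(\alpha\eps^2|\lambda|)$. From (\ref{red}),
\[
\lambda_{ik}=\oint T_{kl}\,dS_l+O(\eps^2|\lambda|+\eps^6),\qquad k=1,2,3 .
\]

On the boundary, $\eps^{-6}T_{kl}$ converges to $\sum_a(\pr_kf_a\pr_lf_a-\frac12\delta_{kl}|\nabla f_a|^2)$. The part quadratic in $f^{\rm r}$ has no flux. The flux of the part quadratic in $f^{\rm s}$ is independent of the radius, and so vanishes by scaling. The mixed part has the distributional divergence $\sum_a\Delta f_a^{\rm s}\,\pr_kf_a^{\rm r}$. By (\ref{pair}),
\begin{equation}
\lambda_{ik}=4\pi\mu^2\eps^4\Big(\frac{\pr V}{\pr y_i^k}+o(1)\Big)+O(\eps^2|\lambda|),\qquad k=1,2,3 .
\label{force}
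\end{equation}

For an isorotation $\Omega\in so(3)$, the quantity $\cS\cdot(0,\Omega\vec\phi)$ is minus the divergence of the isospin current $(\gamma^{kl}+e^{2u}(\sigma_1\gamma^{kl}-D^{kl}))\,\pr_l\vec\phi\cdot\Omega\vec\phi$. By Green's formula, the flux of this current is $\eps^3\langle\Delta\vec f^{\,\rm s},\Omega\vec f^{\,\rm r}\rangle+o(\eps^3)$. Since $\Omega$ is antisymmetric, (\ref{pair}) shows that the corresponding multiplier is
\begin{equation}
\lambda_{i\Omega}=4\pi\mu^2\eps^3\big(\pr_{i\Omega}V+o(1)\big)+O(\eps^2|\lambda|),
\label{torque}
\end{equation}
where $\pr_{i\Omega}$ is the derivative along $A_i\mapsto e^{t\Omega}A_i$. Together, (\ref{force}) and (\ref{torque}) give $|\lambda|=O(\eps^3)$.

\medskip\noindent\emph{Step 5: the reduced energy.}
Evaluate (\ref{energy}) on the fields of Step 2, and put
\[
E_\eps(z)=E+\frac1{8\alpha}\int|W|^2\sqrt\gamma\,d^3x .
\]
Since $\beta>1/2$, the integrals converge and no boundary terms arise below. By (\ref{lapse}) and (\ref{red}),
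\[
\dot E=\int\Big[\cS\cdot\dot\phi+\frac1{4\alpha}\cW^{ij}\dot h_{ij}\Big]\sqrt\gamma\,d^3x
=\int\Big[\cS\cdot\dot\phi-\frac1{4\alpha}W_k\gamma^{ij}\dot\Gamma^k_{ij}\Big]\sqrt\gamma\,d^3x .
\]
The derivative of the added integral cancels the last term, up to an error
\[
\frac C\alpha\int|W|\,|\pr h|\,|\dot h|\,d^3x\le C\eps^4|\lambda|\int\rho^{-13/4}d^3x\le C\eps^4|\lambda| .
\]
By (\ref{proj}) and (\ref{est}), the gradient of $E_\eps$ in the parameters $(x_i,A_i)$ is therefore $\lambda+O(\eps^2|\lambda|)$. It vanishes only if $\lambda=0$, which proves (ii). Finally, $\eps^2|\lambda|=O(\eps^5)$ and $\pr/\pr y_i=\eps^{-1}\pr/\pr x_i$, so (\ref{force}) and (\ref{torque}) give (iii).
\end{proof}

\subsection{Platonic Equilibria}

Fix the data of Theorem \ref{main}, and let $R(n,\theta)$ be the rotation through $\theta$ about $n$. We arrange the particles in $k=k_++k_-$ shells,
\[
(y,A)=\big(r_jn,\ R(n,\theta_j)\big),\quad n\in P_+,\qquad\quad
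(y,A)=\big(r'_jn,\ -R(n,\theta_j')\big),\quad n\in P_- ,
\]
with $0<r_1<\dots<r_{k_+}$ and $0<r_1'<\dots<r'_{k_-}$. If $k_0\ne0$, we add a particle at the origin with $A=k_0{\bf 1}$. These $\Gamma$-invariant configurations form a manifold $\cX=\mathcal P\times\mathbb T^k$. Here $\mathcal P$ is the cone of radii ${\bf r}$, and $\mathbb T^k$ is the torus of twist angles $\boldsymbol\theta$.

The numerator of a pair term in $V_{\rm d}$ equals
\begin{equation}
\det A_i\det A_j\,(1-\cos\vartheta)\big(3(\hat n\cdot e_{ij})^2-1\big),
\label{num}
\end{equation}
where $\vartheta$ and $\hat n$ are the angle and axis of the relative rotation. Thus $V_{\rm d}$ vanishes to second order at $\boldsymbol\theta=0$. We shall show that, whatever the radii, suitable twists make $V_{\rm d}$ repulsive.

Consider a particle at $rn$ with small twist $\theta$, and an untwisted particle at $r'n'$. To second order, they contribute $\pm\theta^2\psi(r/r',n\cdot n')/(2r'^3)$ to $V_{\rm d}$. The sign is that of $\det A_i\det A_j$, and
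\begin{equation}
\psi(t,c)=\frac{2(t-c)^2-(1-c^2)}{(1-2tc+t^2)^{5/2}}=\pr_t^2(1-2tc+t^2)^{-1/2}=\sum_{\ell\ge2}\ell(\ell-1)P_\ell(c)\,t^{\ell-2}.
\label{psi}
\end{equation}
The $P_\ell$ are the Legendre polynomials, and the series converges for $0\le t<1$.

\begin{lemma}\label{signs}
For $n\in P_\pm$,
\[
\sum_{n'\in P_\pm}\psi(t,n\cdot n')\ge0\quad(0\le t<1),\qquad \sum_{n'\in P_\mp}\psi(t,n\cdot n')\le0\quad(0\le t\le1).
\]
\end{lemma}

\begin{proof}
On a single orbit, $\sum_{n'}P_\ell(n\cdot n')=N_\pm^{-1}\sum_{n,n'}P_\ell(n\cdot n')\ge0$ by the addition theorem. This gives the first inequality.

For $T$ and $O$, the cosines in the second sum are $\pm c$ with $c=1/\sqrt3$, each taken equally often. Here $\psi(t,\pm c)=2t(t\mp2c)(1+t^2\mp2ct)^{-5/2}$. The claim follows from
\[
\Big(\frac{1+t^2+2ct}{1+t^2-2ct}\Big)^{5/2}\ge\Big(\frac{1+ct}{1-ct}\Big)^2\ge\frac{4/3+2ct}{4/3-2ct}=\frac{2c+t}{2c-t}.
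\]

For $I$, the cosines are $\pm c_1$ and $\pm c_2$, each taken equally often, where $c_{1,2}^2=(5\pm2\sqrt5)/15$. We have $c_1^2+c_2^2=2/3$ and $c_1^2c_2^2=1/45$. It follows that $P_\ell(c_1)+P_\ell(c_2)$ vanishes for $\ell=2,4,8$ and equals $-22/45$ for $\ell=6$. Put $s_j=(1-c_j^2)^{1/2}>0.6$. Bernstein's inequality $|P_\ell(c_j)|\le(2/\pi\ell s_j)^{1/2}$ \cite{Szego} gives $|P_\ell(c_j)|<1/2$ for $\ell\ge10$. For $t\le1/2$, the sum of $\psi$ over the four cosines is therefore at most
\[
2t^4\Big(-\frac{44}3+\sum_{\ell=10,12,\dots}\ell(\ell-1)2^{6-\ell}\Big)\le2t^4\Big(-\frac{44}3+\frac{45}4\Big)\le0 .
\]

For $1/2\le t\le1$, write $\psi(t,\pm c_j)=s_j^{-3}\varphi(\xi)$, where $\xi=(t\mp c_j)^2/s_j^2$ and $\varphi(\xi)=(2\xi-1)(1+\xi)^{-5/2}$. The function $\varphi$ increases up to $\varphi(3/2)<0.21$ and then decreases. For $c_1$ we have $\xi<1/4$, so $\varphi<-0.28$. For $-c_1$ we have $\xi>4$, so $\varphi<0.13$. Since $s_1^3<0.23$ and $s_2^3>0.94$, the sum is less than $-0.15/0.23+0.42/0.94<0$.
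\end{proof}

\begin{lemma}\label{twist}
There are $\delta>0$ and a continuous map $\boldsymbol\theta_*:\mathcal P\to\mathbb T^k$ such that $V_{\rm d}\ge\delta V_{\rm g}^3$ on the graph of $\boldsymbol\theta_*$. In particular, $V\ge-V_0$ on this graph for some $V_0>0$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\min(r_1,r_1')=1$. Call a pair of particles \emph{aligned} if both lie on the same open ray from the origin. The distances of all other pairs are then bounded below.

First twist only the innermost shell of each kind. The quadratic Taylor polynomial of $V_{\rm d}$ is then $C_+\theta_1^2+2C_0\theta_1\theta_1'+C_-\theta_1'^2$. By (\ref{num}), for any $n\in P_+$,
\[
\frac{C_+}{N_+}=\frac{w_++k_0}{r_1^3}+\sum_{j\ge2}\sum_{n'\in P_+}\frac{\psi(r_1/r_j,n\cdot n')}{2r_j^3}-\sum_{j\ge1}\sum_{n'\in P_-}\frac{\psi(r_1/r'_j,n\cdot n')}{2r_j'^3}.
\]
The formula for $C_-$ is analogous, with $w_--k_0$ in the first term. Here
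\[
w_\pm=\frac12\sum_{n'\in P_\pm\setminus\{n\}}\frac1{|n-n'|}\ge\frac{N_\pm-1}4\qquad(n\in P_\pm),
\]
so $w_\pm\pm k_0>0$ in every case of Table 1.

Lemma \ref{signs} now gives a uniform positive lower bound for $C_+$ when $r_1=1$. The last sum is uniformly continuous in $r_1$ near $1$, and the middle sum is always nonnegative. Hence there are $c_*,\tau>0$ with $C_+\ge c_*$ for $r_1\le1+\tau$, and likewise $C_-\ge c_*$ for $r_1'\le1+\tau$. The coefficient $C_0$ is a continuous function of $r_1$ and $r_1'$ alone. Choose $\varsigma=\pm1$ with $\varsigma C_0(1,1)\ge0$. Then decrease $\tau$ so that $\varsigma C_0\ge-c_*/2$ when $r_1,r_1'\le1+\tau$.

Let $\chi:[1,\infty)\to[0,1]$ be continuous, with $\chi(1)=1$ and $\chi=0$ beyond $1+\tau$. At $\theta_1=\eta\chi(r_1)$ and $\theta_1'=\varsigma\eta\chi(r_1')$, the quadratic polynomial is at least $c_*\eta^2/2$. For small $\eta>0$, define $\boldsymbol\theta_*$ by
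\[
\theta_j=\eta\chi(r_1)\delta_{j1}-j\eta^3,\qquad \theta'_j=\varsigma\big(\eta\chi(r'_1)\delta_{j1}-j\eta^3\big).
\]

For an aligned pair with twist difference $\vartheta$, the numerator (\ref{num}) is $2-2\cos\vartheta\ge(1-\eta)\vartheta^2$. Moreover $\vartheta^2\ge\vartheta_0^2+\eta^6$, where $\vartheta_0$ is the difference without the terms $j\eta^3$. Every other pair contributes $(1-\eta)$ times its share of the quadratic polynomial, up to a uniform error $O(\eta^3)$. Therefore
\[
V_{\rm d}\ge(1-\eta)\Big(\frac{c_*\eta^2}2+\eta^6\sum_{\rm aligned}d_{ij}^{-3}\Big)-C\eta^3 .
\]
Since $V_{\rm g}^3\le C(1+\sum_{\rm aligned}d_{ij}^{-3})$, fixing a small $\eta$ proves the first claim. The second follows because $\delta V_{\rm g}^3-V_{\rm g}$ is bounded below.
\end{proof}

\begin{lemma}\label{minimax}
There is a compact set $\cK\subset\cX$ such that every $C^1$ function $\tilde V$, defined near $\cK$ and sufficiently close to $V$ in $C^1(\cK)$, has a critical point in $\cK$.
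\end{lemma}

\begin{proof}
Let $\varrho$ be the sum of the $k$ radii. The function $\Psi=V_{\rm g}+\varrho$ is proper on $\cX$. Take $\cK=\{\Psi\le\Psi_0\}$ with $\Psi_0$ large. We claim that at each boundary point with $V\ge-V_0-2$ there is a direction in which both $V$ and $\Psi$ strictly decrease.

If $\varrho<V_{\rm g}$, dilate the configuration. The derivative of $\Psi$ is $\varrho-V_{\rm g}<0$. The derivative of $V$ is $-3V-2V_{\rm g}\le3(V_0+2)-\Psi_0<0$.

If $\varrho\ge V_{\rm g}$, then $\varrho\ge\Psi_0/2$. The ordered list consisting of $0$ and all the radii has a gap of length at least $\varrho/k^2$. Move all shells beyond this gap inwards at unit speed. No distance increases, and the relative position of a pair changes only if its distance is comparable with $\varrho$. Hence $V_{\rm g}$ increases at a rate comparable with $\varrho^{-2}$, the lower bound coming from pairs in the outermost shell. The rate of change of $V_{\rm d}$ is $O(\varrho^{-4})$, and that of $\varrho$ is at most $-1$. This proves the claim.

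By compactness, the same directions decrease $\tilde V$ if it is close enough to $V$. We may also assume $|\tilde V-V|<1$ on $\cK$. Suppose that $\tilde V$ has no critical point in $\cK$. A partition of unity then gives a smooth vector field whose forward flow preserves $\cK$, never increases $\tilde V$, and decreases it at a uniform rate where $\tilde V\ge-V_0-1$. After a finite time, this flow has carried all of $\cK$ into $\{V<-V_0\}$.

Apply the flow to a torus $\{{\bf r}_0\}\times\mathbb T^k\subset\cK$, and denote the result by $\boldsymbol\theta\mapsto(\hat{\bf r}(\boldsymbol\theta),\hat{\boldsymbol\theta}(\boldsymbol\theta))$. The self-map $\hat{\boldsymbol\theta}-\boldsymbol\theta_*\circ\hat{\bf r}$ of $\mathbb T^k$ is homotopic to a translation. It has degree one, and so takes the value zero. The deformed torus therefore meets the graph of $\boldsymbol\theta_*$, where $V\ge-V_0$. This is a contradiction.
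\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{reduction} to a compact box of radii and twists, or any other compact connected domain in $\cX$, that contains $\cK$. After subtracting a constant, the restriction of $(4\pi\mu^2\eps^3)^{-1}E_\eps$ converges to $V$ in $C^1$. By Lemma \ref{minimax}, $E_\eps|_\cX$ has a critical point $z\in\cK$ for every small $\eps$.

The covector $dE_\eps(z)$ is $\Gamma$-invariant. Each particle in a shell is fixed by a nontrivial rotation about its ray. An invariant tangent vector can therefore only move it along that ray and twist it about that ray, and it leaves the central particle unchanged. So every invariant tangent vector is tangent to $\cX$. Averaging over $\Gamma$ gives $dE_\eps(z)=0$. By Proposition \ref{reduction}, the fields are an exact $\Gamma$-symmetric solution. The values of $B$ and $M$ follow from (i) and (\ref{laue}).

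It remains to bound the isometry group. By the Hamiltonian constraint, the scalar curvature of $e^{-2u}\gamma$ is $4\alpha$ times the energy density. By (i), this density is uniformly $O(\eps^2)$-close to the sum of the densities of the $H_i$. An isometry must therefore send each centre to within a bounded distance of a centre. This defines a homomorphism into the permutation group of the centres.

Take any sequence $\eps\to0$ along which $z$ converges. In the variable $y$, the isometries are $(1+O(\eps^2))$-bi-Lipschitz. They therefore subconverge to Euclidean symmetries of the limiting point set. These symmetries form a finite subgroup of $O(3)$ containing $\Gamma$. For $O$ and $I$ it lies in $O_h$ and $I_h$, respectively. For $T$ it lies in $T_d$, because every other finite extension of $T$ reverses a threefold axis, and the rays through $-P_+$ are empty. For small $\eps$, the image of the homomorphism thus has order at most $2|\Gamma|$.

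The limiting points are not coplanar, so the elements of the kernel converge to the identity, uniformly on compact sets. On a ball that avoids these points, the rescaled metric converges in $C^2$ to the flat one. For small $\eps$, the kernel therefore fixes the Riemannian centre of mass of one of its orbits in this ball. On the tangent space there it acts by a subgroup of $O(3)$ all of whose elements are close to the identity. Such a subgroup is trivial, and hence so is the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Take the single shell $(y_i,A_i)=(rn_i,R(n_i,\theta))$, and put $t=\sin^2(\theta/2)$. The unit quaternion of $A_i^{-1}A_j$ has the vector part
\[
\vec q=\sin\tfrac\theta2\cos\tfrac\theta2\,(n_j-n_i)-t\,n_i\times n_j .
\]
With $d=|n_i-n_j|$, the numerator (\ref{num}) is $6(\vec q\cdot e_{ij})^2-2|\vec q\,|^2=(4t-6t^2)d^2+\frac12t^2d^4$. Thus
\[
V=\frac{4\Sigma_1t-(6\Sigma_1-\frac12\Sigma_2)t^2}{r^3}-\frac{\Sigma_1}r .
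\]
Since $0<\Sigma_2\le4\Sigma_1$, we have $1/3<t_*\le1/2$. The first numerator has a nondegenerate maximum $2\Sigma_1t_*$ at $t=t_*$. For this twist, $V$ has a nondegenerate minimum in $r$ at $r^2=6t_*$, and the mixed second derivative vanishes. This critical point has nonzero index. By (iii), $E_\eps$ restricted to the shell has critical points that converge to it. The rest of the proof of Theorem \ref{main} applies unchanged, and $R_\alpha=r/\eps$ gives the stated size.
\end{proof}

\section{Conclusions}

We have shown that the full Einstein-Skyrme equations possess globally regular static solutions with only platonic symmetry. The earlier results \cite{IKK} were numerical approximations for $B=3$ and $B=4$. The present solutions are exact, and tetrahedral and cubic ones exist for every baryon number. Their size is of order $\alpha^{-1/2}$, the scale at which the Newtonian attraction of the constituents is comparable with their dipole interaction. Twisting the constituents about the symmetry axes makes this interaction repulsive.

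The theorems apply at small $\alpha$, and we have not estimated $\alpha_0$. We make no claim of stability; the single shells are saddle points of $V$. The icosahedral case $B\equiv2\pmod4$ is not covered. It also remains open whether the compact configurations of \cite{IKK}, and their upper branches, lie close to exact solutions.

\begin{thebibliography}{99}

\bibitem{review} M.~S. Volkov and D.~V. Gal'tsov, Phys. Rep. {\bf 319} (1999) 1.

\bibitem{spherical} H. Luckock and I. Moss, Phys. Lett. B {\bf 176} (1986) 341; S. Droz, M. Heusler and N. Straumann, Phys. Lett. B {\bf 268} (1991) 371; P. Bizo\'n and T. Chmaj, Phys. Lett. B {\bf 297} (1992) 55.

\bibitem{axial} N. Sawado, N. Shiiki, K. Maeda and T. Torii, Gen. Rel. Grav. {\bf 36} (2004) 1361.

\bibitem{Shnir} Ya. Shnir, \emph{Gravitating sphalerons in the Skyrme model}, arXiv:1508.06507.

\bibitem{flat} E. Braaten, S. Townsend and L. Carson, Phys. Lett. B {\bf 235} (1990) 147; C.~J. Houghton, N.~S. Manton and P.~M. Sutcliffe, Nucl. Phys. B {\bf 510} (1998) 507.

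\bibitem{IKK} T. Ioannidou, B. Kleihaus and J. Kunz, \emph{Platonic gravitating Skyrmions}, Phys. Lett. B {\bf 635} (2006) 161, gr-qc/0601103.

\bibitem{ABS} L. Andersson, R. Beig and B.~G. Schmidt, \emph{Static self-gravitating elastic bodies in Einstein gravity}, gr-qc/0611108; L. Andersson and B.~G. Schmidt, \emph{Static self-gravitating many-body systems in Einstein gravity}, arXiv:0905.1243.

\bibitem{LS} A. Floer and A. Weinstein, J. Funct. Anal. {\bf 69} (1986) 397; M. del Pino and P. Felmer, J. Funct. Anal. {\bf 149} (1997) 245.

\bibitem{EIH} A. Einstein, L. Infeld and B. Hoffmann, Ann. Math. {\bf 39} (1938) 65.

\bibitem{dipole} T.~H.~R. Skyrme, Nucl. Phys. {\bf 31} (1962) 556; N.~S. Manton, B.~J. Schroers and M.~A. Singer, \emph{The interaction energy of well-separated Skyrme solitons}, hep-th/0212075.

\bibitem{MT} J.~B. McLeod and W.~C. Troy, \emph{The Skyrme model for nucleons under spherical symmetry}, Proc. Roy. Soc. Edinburgh A {\bf 118} (1991) 271.

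\bibitem{CDSS} M. Creek, R. Donninger, W. Schlag and S. Snelson, \emph{Linear stability of the Skyrmion}, arXiv:1603.03662.

\bibitem{Jeong} U. Jeong, \emph{Stable soliton resolution for the corotational Skyrme model}, arXiv:2611.05352, Lemma 2.1.

\bibitem{Mir} P. Mironescu, J. Funct. Anal. {\bf 130} (1995) 334.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, AMS Colloquium Publications 23, Theorem 7.3.3.

\end{thebibliography}

\end{document}
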